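\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Turbulence, Gravitational Waves and Rip Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether turbulence can save a phantom dark fluid from a Big Rip or a Little Rip is examined with the full Einstein equations, and with no model for the turbulent stresses. The equation of state is $p=-\rho-f(\rho)$, with $f$ positive and nondecreasing. Two cases are considered. If the small-scale gravitational field carries no energy, no turbulent motion can prevent the Rip. For the usual Big Rip and Little Rip fluids (with $w\ge-7/6$ in the latter case) it cannot even delay it, and all attainable expansion histories are determined. If gravitational radiation is allowed, the conclusion is reversed. For $f(0)=0$, every expansion history with $w_{\rm eff}<1/3$ is followed, to any uniform accuracy, by an exact solution which is laminar in the past and whose fluid remains phantom at every point. In particular, the Big Rip universe has continuations that expand forever with bounded curvature.
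\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{SN} is often attributed to a dark fluid. If its equation-of-state (EoS) parameter $w=p/\rho$ lies below $-1$, the density grows as the universe expands. The outcome may be a singularity at a finite time, such as the Big Rip \cite{CKW} (see \cite{NOT} for a classification). It may also be a Little Rip, in which the density diverges only in the infinite future \cite{FLS,BENO}.

Brevik, Myrzakulov, Nojiri and Odintsov \cite{BMNO}, following \cite{BGNO}, argued that the fluid should become turbulent in this late era. In their two-component model the Hubble rate can level off. In their one-component model a sudden transition to a state with $w_{\rm turb}>-1$ removes the singularity. These ideas have been extended to inhomogeneous equations of state \cite{ext} and are reviewed in \cite{review}; see \cite{EYT} for recent work on singularity avoidance with viscous fluids. In these turbulence models the turbulent energy and pressure are prescribed and then inserted in the Friedmann equations. It is left open whether any motion of the fluid produces them. Gravitational backreaction has also been proposed as a way to end the phantom era, on the basis of perturbation theory \cite{WuYu}.

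Here we keep the EoS fixed and ask which expansion histories can be produced by exact inhomogeneous solutions. The answer depends on gravitational radiation. Without it the protection proposed in \cite{BMNO} is impossible. With it the protection does occur, for every phantom fluid in our class. Both statements are nonperturbative.

Section II recalls the laminar theory, and Sec.~III states the two results. In Sec.~IV we treat the case of negligible radiation. In Sec.~V we show how the fluid can amplify gravitational waves. Section VI converts the resulting stress tensor into that of a single perfect fluid. The universes without a Rip are assembled in Sec.~VII, and Sec.~VIII discusses the limits of the results.

\section{Dark fluid in the laminar state}

We use units $8\pi G=1$ and signature $(-+++)$. The field equations are
\be
G^{\mu\nu}=T^{\mu\nu}=p\,g^{\mu\nu}-f(\rho)\,u^\mu u^\nu ,\qquad p=-\rho-f(\rho),\qquad u^\mu u_\mu=-1 .
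\label{EE}
\ee
Throughout, $f$ is continuous and nondecreasing for $\rho\ge0$, and smooth and positive for $\rho>0$.

For a flat Friedmann metric $\bar g=-dt^2+a^2d{\bf x}^2$ with $H=\dot a/a>0$ we write
\be
E\equiv\rho_{\rm eff}=3H^2,\qquad F\equiv-(\rho_{\rm eff}+p_{\rm eff})=2\dot H .
\ee
Then $\dot E=\sqrt{3E}\,F$, and the scalar curvature is $R=4E+3F=(1-3w_{\rm eff})E$.

In the laminar state the fluid is comoving, so that $E=\rho$ and $F=f(\rho)$. Starting from $\rho_*>0$ at time $t_*$, the density diverges at the time $t_s$ given by
\be
t_s-t_*=\int_{\rho_*}^\infty\frac{d\rho}{\sqrt{3\rho}\,f(\rho)} .
\label{ts}
\ee
The choice $f=|1+w|\rho$ gives the Big Rip, and $f=A\sqrt\rho+\xi_0$ gives the viscous Little Rip of \cite{BENO,BMNO}. The era of constant bulk viscosity $\zeta$ in \cite{BMNO} has the same expansion as $f=|1+w|\rho+\sqrt3\,\zeta\sqrt\rho$.

\section{The turbulent approach}

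By a {\it solution} we mean a metric with locally Lipschitz first derivatives, together with fields $\rho\ge0$ and $u$, such that Eq.~(\ref{EE}) holds almost everywhere. The Bianchi identity then gives the Euler equations $\nabla_\mu T^{\mu\nu}=0$ in the weak sense. No smoothness of the velocity is required, as is appropriate at infinite Reynolds number. The solutions that we construct have $C^2$ metrics and continuous $\rho$ and $u$.

A {\it history} is a metric $\bar g$ with smooth $H>0$ on an interval $t_*\le t<t_e\le\infty$. As in the backreaction framework of \cite{BGW}, we regard a history as the mean of a turbulent universe if it is a limit of solutions.

\medskip
\noindent{\bf Theorem 1.} {\it Let solutions $g_n$ converge locally uniformly to a history $\bar g$. Suppose that their first derivatives are locally bounded and converge locally in mean square. Then
\be
F\ge\min\{E/11,\ \tfrac34 f(E/2)\} .
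\label{gen}
\ee
The sharp bound
\be
F\ge f(E)
\label{sharp}
\ee
holds if $f$ is convex. It also holds if $f$ is a finite sum $\sum_iA_i\rho^{\alpha_i}$ with $A_i>0$ and $0\le\alpha_i\le1$, at all times when $f(E)\le E/6$. Conversely, for any $f$, every history that obeys (\ref{sharp}) is a $C^1$ limit of solutions.}

\medskip
No bound on the densities or the Lorentz factors is assumed. The condition on the derivatives implies that the energy of short gravitational waves \cite{Isaacson}, which is quadratic in $\partial(g_n-\bar g)$, tends to zero. If this condition is dropped, the situation changes completely.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\bar g$ be any history with $R>3f(0)$, and let $\varepsilon(t)>0$ be continuous. There is a $C^2$ solution $g$ that coincides for $t\le t_*$ with the laminar solution having the same $a(t_*)$ and $H(t_*)$, and that satisfies $|g-\bar g|\le\varepsilon(t)$ for $t_*\le t<t_e$.}

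\medskip
For $f(0)=0$ the only requirement is $w_{\rm eff}<1/3$. Here and below, $|\cdot|$ is the Euclidean norm of the components, and $\av{\cdot}$ is the mean of a periodic function.

\subsection{On the form of the field equations}

The trace of Eq.~(\ref{EE}) is $4\rho+3f(\rho)=R$. For any metric with $R>3f(0)$ we use this relation to define $\rho>0$. Then $f$ becomes a nondecreasing function of $R$ with slope at most $1/3$. We put
\be
N=p\,g^{-1}-G=-\Ric+\tfrac14(R-f)\,g^{-1},\qquad \tr N=-f,
\label{N}
\ee
with indices raised. The metric is a solution when $N=f\,u\otimes u$. We call a smooth metric a {\it subsolution} if $R>3f(0)$ and $N$ is positive definite. Section VI shows that subsolutions can be approximated by solutions.

For a history, in the comoving orthonormal frame,
\be
\bar N=\tfrac14\,{\rm diag}(3F+f,\,F-f,\,F-f,\,F-f),\qquad 4\rho+3f(\rho)=4E+3F .
\ee
Hence a history is a subsolution wherever $F>f(E)$.

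We shall often add to a metric a term $\lambda^2\gamma(x,\varphi/\lambda)$, where $\gamma(x,\theta)$ is periodic in $\theta$ and $\lambda$ is small. Put $\zeta=d\varphi$, $\tilde\gamma=\gamma-\frac12g\,\tr\gamma$ and $v\odot w=\frac12(v\otimes w+w\otimes v)$. The metric and its first derivatives change by $O(\lambda)$. The second-derivative terms of the Ricci tensor give
\be
\delta\Ric=-\tfrac12\zeta^2\,\partial_\theta^2\gamma+\zeta\odot(\partial_\theta^2\tilde\gamma\cdot\zeta)+O(\lambda).
\label{osc}
\ee
This has two consequences.
\begin{enumerate}
\item[(a)] If $\zeta^2\ne0$ and the symmetric tensor $Z(x,\theta)$ has zero mean, the choice $\partial_\theta^2\tilde\gamma=-2Z/\zeta^2$ gives $\delta G=Z+O(|Z\cdot\zeta|)+O(\lambda)$.
\item[(b)] If $\zeta\neq0$ is null, we can obtain $\delta\Ric=\zeta\odot V+O(\lambda)$ for any covector $V(x,\theta)$ with zero mean.
\end{enumerate}

\section{The case of negligible gravitational radiation}

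For a symmetric tensor $T$ in Minkowski space, with metric $\eta$, define
\be
r=-\tfrac14\eta_{\mu\nu}T^{\mu\nu},\qquad B=-T-r\eta,\qquad \cF=\tfrac43B^{00},\qquad b=\tfrac34\sqrt3 .
\ee
The Einstein tensor $\bar T$ of a history has $r=E+\frac34F$, $\cF=F$ and $\frac32|B|=b|F|$.

Let $\cK$ be the set of fluid tensors (\ref{EE}) with $g=\eta$. On $\cK$ we have $B=f(u\otimes u+\frac14\eta)$, and therefore
\be
r=\rho+\tfrac34f,\qquad \cF=\tfrac13f\,[4(u^0)^2-1]\ge f,\qquad T^{00}=\rho-\tfrac34(\cF-f),
\label{K1}
\ee
\be
|B|^2=\tfrac14(9\cF^2-6\cF f)\le\tfrac34(2\cF-f)^2 .
\label{K2}
\ee
In particular $|T|\le C(r+\cF)$ on $\cK$.

Equation (\ref{K1}) shows that the kinetic energy of a phantom fluid is negative, so velocity fluctuations only increase $\cF$. The difficulty comes from density fluctuations, which lower the mean of a concave function $f$. We must show that the conservation law makes them too costly in kinetic energy.

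\subsection{An inequality for conserved tensors}

For $L>0$ and $y\ge0$ we use Burkholder's function \cite{Burk},
\be
U(X,y)=\begin{cases}X^2-y^2,& |X|+y<L,\\ L^2-2Ly,&\text{otherwise.}\end{cases}
\ee
It is continuous and nonincreasing in $y$. It obeys $|U_X|+|U_y|\le2L$ and $U\le L^2-2Ly$. For a constant $r_0$ put
\be
\Phi(T)=\cF+\mu\,U\!\left(r-r_0,\tfrac32|B|\right),\qquad \mu=\frac1{4bL}.
\ee
We claim that every integrable periodic field on $\mathbb R^4$ with $\partial_\mu T^{\mu\nu}=0$ satisfies
\be
\av{\Phi(T)}\le\Phi(\av T).
\label{Jensen}
\ee

The conservation law says that $\partial_\mu r=\pm\sum_\nu\partial_\nu B^{\mu\nu}$. For fixed $\mu$, with no summation convention, Cauchy's inequality gives
\[
(\partial_\mu r)^2\le\tfrac94\Big[\tfrac43(\partial_\mu B^{\mu\mu})^2+2\sum_{\nu\ne\mu}(\partial_\nu B^{\mu\nu})^2\Big].
\]
Since $B$ is trace free, $\frac43(\partial_\mu B^{\mu\mu})^2\le\sum_\nu(\partial_\mu B^{\nu\nu})^2$. Summing over $\mu$ we obtain
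\be
|\nabla r|^2\le|\nabla Y|^2,\qquad Y=\tfrac32B .
\label{sub}
\ee
(The Bianchi identity controls the trace by the trace-free part in a similar way in \cite{DLT}.)

As $\Phi$ is Lipschitz, we may assume $T$ smooth. We let it evolve by the Euclidean heat equation $\partial_sT=\Delta T$ in four dimensions; for this technique see \cite{heat}. The conservation law, and hence (\ref{sub}), is preserved. Put $v=U(r-r_0,|Y|)$. Near each point, $v$ lies below a smooth function $\tilde v$ that equals $v$ at that point and satisfies $(\partial_s-\Delta)\tilde v\ge0$:
\begin{itemize}
\item Where $|r-r_0|+|Y|<L$, take $\tilde v=(r-r_0)^2-|Y|^2$ and use (\ref{sub}).
\item Elsewhere take $\tilde v=L^2-2L\,Y\cdot n$, with $n$ a constant unit tensor such that $Y\cdot n=|Y|$ at the point.
\end{itemize}
It follows that $v-e^{s\Delta}v(0)+\epsilon s$, with $\epsilon>0$, cannot attain a negative minimum on a finite interval of $s$. Thus $v(s)\ge e^{s\Delta}v(0)$. Letting $s\to\infty$ proves (\ref{Jensen}), since $\cF$ is linear.

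\subsection{Passage to the mean expansion}

Next we show that, under the hypotheses of Theorem 1, every Lipschitz function with the property (\ref{Jensen}) satisfies
\be
\Phi(\bar T)\ge\inf_{\cK}\Phi .
\label{loc}
\ee
The localization is of the kind used in \cite{FM}.

Any smooth function of $g$ times a component of $G$ has the form $\partial(c_1(g)\partial g)+c_2(g)\partial g\,\partial g$. So $T_n=G(g_n)$ converges to $G(\bar g)$ in the sense of distributions. The same holds for $r_n$ and $\cF_n$, measured in the Gram--Schmidt frame of $g_n$. These two functions are nonnegative. Hence $F\ge0$, and $T_n$ is locally bounded in $L^1$.

Fix a point, with linear coordinates in which $\bar g=\eta$ there and $\partial_0$ is comoving. Take shrinking cubes around the point and rescale them to the unit cube. If $n$ grows fast enough, we obtain symmetric fields $T_j$ with these properties:
\begin{enumerate}
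\item $T_j\to\bar T$ weakly, and $|T_j|$ is dominated by functions that converge weakly to a constant.
\item $\partial_\mu T_j^{\mu\nu}\to0$ in $L^1$, because the Christoffel symbols were bounded before the rescaling.
\item ${\rm dist}(T_j,\cK)\to0$ in $L^1$, because the metrics tend to $\eta$ uniformly.
\end{enumerate}

Let $\chi$ be a cutoff in the cube that equals 1 outside a boundary layer of volume $\epsilon$. Extend $V_j=\chi(T_j-\bar T)$ periodically. Solve $\Delta w_j={\rm div}\,V_j$ and put $S_j=\nabla w_j+(\nabla w_j)^{T}-({\rm div}\,w_j)\mathbf 1$, so that ${\rm div}\,S_j={\rm div}\,V_j$.

The fields ${\rm div}\,V_j$ are bounded in $L^1$ and tend weakly to zero. Since $S_j$ is their convolution with an integrable kernel, $S_j\to0$ in $L^1$. The field $\bar T+V_j-S_j$ is conserved, and its mean tends to $\bar T$. Applying (\ref{Jensen}) to it gives $\Phi(\bar T)\ge\inf_\cK\Phi-C\epsilon$, which proves (\ref{loc}).

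We now evaluate the two sides of (\ref{loc}). By (\ref{K2}), on $\cK$ we have $\Phi\ge\cF+\mu U(r-r_0,b(2\cF-f))$. This expression is nondecreasing in $\cF$, because $4\mu bL=1$. Thus (\ref{loc}) gives
\be
\Psi(F)\ge\inf_{\rho\ge0}\Gamma(\rho),
\label{PG}
\ee
where
\[
\Psi(y)=y+\mu U(E+\tfrac34y-r_0,\,by),\qquad \Gamma(\rho)=f+\mu U(\rho+\tfrac34f-r_0,\,bf).
\]
Note that $\Psi'\ge\frac12$ and $\Psi(f(E))=\Gamma(E)$. Call $\rho$ {\it inner} if $|\rho+\frac34f-r_0|+bf<L$. For all other $\rho$,
\be
\Gamma=\tfrac12f+\frac{L}{4b}\ge \frac{L}{4b}.
\label{outer}
\ee

To obtain (\ref{gen}), take $r_0=E$ and $L=E/2$. Since $U(X,y)\le0$ for $|X|\le y$, we have $\Psi(F)\le F$. An inner $\rho$ has $|\rho-E|<L$ and $\Gamma\ge f-\mu b^2f^2\ge\frac34f(E/2)$. For the others, $\Gamma\ge E/(6\sqrt3)>E/11$. This proves (\ref{gen}).

If $f$ is convex, use instead the linear function $\Phi=\cF-f'(E)T^{00}$. By (\ref{K1}), on $\cK$ it is at least $f(\rho)-f'(E)\rho\ge f(E)-f'(E)E$. Then (\ref{loc}) gives (\ref{sharp}).

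The bound (\ref{gen}) forces $E\to\infty$ in any history that lasts forever. If the integral (\ref{ts}) is finite, then so is the time $\int dE/(\sqrt{3E}\,F)$, and the history cannot last forever. Thus neither the levelling off of $H$ nor the protection found in \cite{BMNO} can occur under the hypotheses of Theorem 1.

\subsection{A comment on Little Rip cosmology}

It remains to prove (\ref{sharp}) for sums of powers. Write
\[
f_0=f(E),\quad f_1=f'(E),\quad \delta=f_0/E\le\tfrac16,\quad \Delta\rho=\rho-E,\quad \Delta f=f(\rho)-f_0 .
\]
Since $f$ is nondecreasing and $f/\rho$ is nonincreasing, $f_1$ and $\Delta f/\Delta\rho$ lie in $[0,\delta]$. For $x>0$ and $0\le\alpha\le1$, the inequality between the geometric and harmonic means gives
\[
x^\alpha\ge\frac{x}{\alpha+(1-\alpha)x}\ge1+\alpha(x-1)-(x-1)^2 .
\]
Therefore $\Delta f-f_1\Delta\rho\ge-(\delta/E)\Delta\rho^2$. We choose
\be
L=\frac{E}{4b\delta},\qquad\mu=\frac\delta E,\qquad c_0=\frac{1-2b^2\delta^2}{1+\frac34f_1}\in(0,1),\qquad r_0=E+\tfrac34f_0+\frac{c_0f_1}{2\mu}.
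\ee
The value $\rho=E$ is inner, because $\frac12E+b\delta E<L$. For every inner $\rho$, expansion of the square gives
\be
\Gamma(\rho)-\Gamma(E)=c_0(\Delta f-f_1\Delta\rho)+\mu\left[(\Delta\rho+\tfrac34\Delta f)^2-b^2\Delta f^2\right].
\ee
The bracket is at least $\Delta\rho^2$, since $(1+\frac34x)^2-b^2x^2\ge1$ for $0\le x\le\frac43$. So the difference is nonnegative. For the remaining $\rho$, Eq.~(\ref{outer}) and $\delta\le\frac16$ give
\[
\Gamma(\rho)\ge\frac{E}{27\delta}\ge\tfrac54\delta E\ge f_0+\frac{(c_0f_1)^2}{4\mu}\ge\Gamma(E).
\]
Hence (\ref{PG}) reads $\Psi(F)\ge\Psi(f_0)$, and (\ref{sharp}) follows.

As $f/\rho$ is nonincreasing and $E$ increases, it is enough that the laminar value of $w$ at the density $\rho_*=E(t_*)$ be at least $-7/6$. For $f=A\sqrt\rho+\xi_0$ we then get
\be
\rho_{\rm eff}(t)\ge\left[\left(\frac{\xi_0}{A}+\sqrt{\rho_*}\right)e^{\sqrt3A(t-t_*)/2}-\frac{\xi_0}{A}\right]^2 .
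\ee
The right side is the laminar Little Rip, which is thus the slowest evolution possible. By the converse part of Theorem 1, proved in Sec.~VI, all histories with $F\ge f(E)$ do occur. Turbulence can therefore turn a Little Rip into a Big Rip.

\section{The case of strong gravitational radiation}

Our aim is now the following statement.

\medskip
\noindent{\bf Proposition 1.} {\it Let a history have $R>3f(0)$ on a compact time interval $J$, and $F>f(E)$ at both ends of $J$. Then there are subsolutions on $J\times\mathbb R^3$ that equal $\bar g$ near the ends and are arbitrarily close to $\bar g$ in the uniform norm. Each has bounded derivatives and a uniformly positive $N$.}

\medskip
A short gravitational wave adds a positive term to $N$. Sufficiently strong waves therefore make $N$ positive even where $F<f(E)$. The problem is to produce them from nothing, since the stress that drives a wave must be taken out of $N$, which is small at first. We solve it by concentrating the stress in thin sheets, where the growth is much faster.

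The mechanism is a classical relative of the decay of the vacuum into ghosts and ordinary quanta \cite{ghost}. The conclusion is analogous to Lohkamp's approximation by Riemannian metrics of negative Ricci curvature \cite{Lohkamp}.

\subsection{Short gravitational waves}

We need a forced version of the expansion of \cite{Isaacson,CB}; for several phases in vacuum see \cite{Touati}. Let $s(\theta)$ be smooth and periodic with $\av s=0$ and $\av{s^2}=1$, and let $\sigma$ be its primitive with zero mean.

On a smooth metric $\hat g$, take finitely many phases $\varphi_j$, amplitudes $A_j$, symmetric polarizations $e_j$, and covectors $V_j(x,\theta)$ with zero mean. On the supports of $A_j$ and $V_j$, let $\xi_j=d\varphi_j$ be null, with $\tr\,e_j=0$, $e_j\cdot\xi_j=0$ and $e_j\cdot e_j=2$. Different $\xi_j$ must not be parallel. Put $\theta_j=\varphi_j/\lambda$. We claim that there is a correction $\gamma$ for which
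\[
g_\lambda=\hat g+\lambda\sum_jA_j\sigma(\theta_j)e_j+\lambda^2\gamma
\]
satisfies
\be
-\Ric(g_\lambda)=-\Ric(\hat g)+\sum_j\left[\tfrac12A_j^2\,\xi_j\otimes\xi_j+s(\theta_j)\left(\nabla_{\xi_j}+\tfrac12\Box\varphi_j\right)(A_je_j)+\xi_j\odot V_j\right]+O(\lambda).
\label{WKB}
\ee

The terms of order $\lambda^{-1}$ have the form (\ref{osc}) and vanish by the conditions on $e_j$. At order $\lambda^0$, a single wave $h=\lambda A\sigma e$ contributes to the linearized Ricci tensor
\[
-s\left(\nabla_\xi+\tfrac12\Box\varphi\right)(Ae)+s\,\xi\odot{\rm div}(Ae).
\]
Its quadratic contribution is that of a plane wave, $A^2(\sigma s'+\frac12s^2)\,\xi\otimes\xi$, with mean $-\frac12A^2\xi\otimes\xi$. By (b) of Sec.~III\,A, all oscillating terms of the form $\xi\odot(\cdot)$ can be replaced by the prescribed one.

The remaining terms of order $\lambda^0$ are bilinear in two different waves. They consist of Fourier modes $e^{i(m_i\theta_i+m_j\theta_j)}$ with $m_im_j\ne0$. The covector $\zeta=m_i\xi_i+m_j\xi_j$ of such a mode has $\zeta^2=2m_im_j\,\xi_i\cdot\xi_j\neq0$. The Bianchi identity holds for all constant shifts of the phases. At order $\lambda^{-1}$ it says that the coefficient of each mode in $G$ is annihilated by $\zeta$. These modes are therefore removed by (a). The series converges because the profiles are smooth. All other terms are $O(\lambda)$, so (\ref{WKB}) holds. The correction vanishes outside the supports of the data.

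\subsection{On the stress needed to drive a wave}

Use conformal time $x^0$, so that $\bar g=a^2\eta$, and normalize $a\le1$ on $J$. We take six waves, with phases $\varphi_j=x^0-{\bf n}_j\cdot{\bf x}$ and directions
\[
{\bf n}_1=-{\bf n}_2=(0,0,1),\qquad \sqrt3\,{\bf n}_3,\dots,\sqrt3\,{\bf n}_6=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1).
\]
Let $\ell_j=(1,{\bf n}_j)$ in the comoving orthonormal frame, and $D_j=\partial_0+{\bf n}_j\cdot\nabla$. Each $e_j$ is constant in this frame, spatial, and transverse to ${\bf n}_j$. Each wave has a partner $j'$: we set $2'=1$, and $j'=2$ for $j\ne2$.

Let $J_1$ and $J_2$ be short intervals at the two ends of $J$ on which $F>f(E)$. Fix $m>0$ such that, on $J_1\cup J_2$,
\be
\bar N\ge m\mathbf 1+2m\sum_j\ell_j\otimes\ell_j .
\label{margin}
\ee
Choose smooth functions $q_1,q_2,q_3$ of $x^0$, compactly supported in the interior of $J$, with $0\le q_i\le q_*$ and $|q_i'|\le1$ for some $q_*>0$. We require that
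\begin{itemize}
\item $q_1=q_*$ near the support of $q_2$;
\item $q_2=q_*$ near the support of $q_3$;
\item $q_3=q_*$ near the closed interval between $J_1$ and $J_2$.
\end{itemize}
The waves will be switched on in this order, and switched off in the opposite order.

We first form the sheets. Let $\chi\ge0$ be a smooth periodic function of $x^1/d$ with $\av{\chi^2}=1$, where $d$ is small. By (a), with $\zeta=dx^1$, there is a metric $\hat g=\bar g+d^2\gamma_0\,\xi_1\otimes\xi_1$ with
\be
\hat N=\bar N+m\,q_1'^2(\chi^2-1)\,\ell_1\otimes\ell_1+O(d),\qquad \hat R=\bar R+O(d).
\ee
It differs from $\bar g$ by $O(d)$ in $C^1$, and only on the support of $q_1'$. Only wave 1 will be present there. Because $\hat g$ has Kerr--Schild form, $\xi_1$ is exactly null for it, and $e_1$ is exactly transverse and trace free.

Put $A_j=\sqrt2\,W_j/a$. In $\bar g$ we have $\xi_j^\mu\partial_\mu=-a^{-2}D_j$, $\Box\varphi_j=-2a^{-3}\partial_0a$ and $\nabla_{\xi_j}e_j=0$. Up to $O(d)$, the first two terms in the bracket of (\ref{WKB}) are then
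\be
a^{-4}W_j^2\,\ell_j\otimes\ell_j+z_j\,s(\theta_j)\,e_j,\qquad z_j=-\sqrt2\,a^{-3}D_jW_j .
\label{terms}
\ee
The first term is the gain. The second is the anisotropic stress that drives the wave, and it has no sign. Define
\be
\beta_j=m+W_j^2+\delta_{j1}\,m\,q_1'^2\chi^2 .
\ee
By (\ref{margin}), on $J_1\cup J_2$ the sum of $\hat N$ and all the gains is at least
\be
m\mathbf 1+\sum_j\beta_j\,\ell_j\otimes\ell_j-O(d).
\label{budget}
\ee
We show that this can absorb the driving stresses, provided that
\be
|D_jW_j|\le c\,\sqrt{\beta_j\beta_{j'}},\qquad c=\min_{j,\,J}\frac{\omega_ja^3}{16\sqrt2},\qquad\omega_j=1-{\bf n}_j\cdot{\bf n}_{j'} .
\label{pump}
\ee

The profile $s$ is taken to consist of narrow spikes. Given $\epsilon\in(0,1)$, choose it with $\av{|s|}\le\epsilon/2$, and put $\hat s=(s^2+\epsilon^2/4)^{1/2}$. Then $\hat s\ge|s|$, $\av{\hat s}\le\epsilon$ and $\av{\hat s^2}\le2$.

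Let $\kappa_j(x^0)\in[0,1]$ be a smooth cutoff, supported in the interior of $J_1\cup J_2$ and equal to 1 on the support of $D_jW_j$. For $j\ne1$ it is to vanish near the support of $q_1'$.

The null vector $w_j=\ell_{j'}/\omega_j$ has $\bar g(\ell_j,w_j)=-1$. Hence $\bar g^{-1}=-2\ell_j\odot w_j+\Pi_j$, where $\Pi_j\ge0$ projects onto the plane orthogonal to both vectors. The projection $\hat e_j$ of $e_j$ onto this plane has eigenvalues $\pm1$ there, and it differs from $e_j$ by a term $\ell_j\odot(\cdot)$. We may therefore choose $V_j$ so that the oscillating part of the $j$th bracket in (\ref{WKB}) is
\be
z_js\,\hat e_j+2\tau_j\,\ell_j\odot w_j+v_j\,\ell_j\otimes\ell_j ,
\ee
with
\[
\tau_j=M_j(\hat s-\av{\hat s}),\qquad M_j=\tfrac3{16}\omega_j\kappa_j\sqrt{\beta_j\beta_{j'}},\qquad v_j=\tfrac18\kappa_j\beta_j(\hat s^2-\av{\hat s^2}).
\]

The scalar curvature changes by $\delta R=2\sum_j\tau_j$. The amplitudes below are bounded independently of $\epsilon$ and $d$, so $\delta R\ge-O(\epsilon)$. The condition $R>3f(0)$ is thus preserved. The function $f$ changes by $\vartheta\,\delta R/3$, for some $\vartheta\in[0,1]$ depending on the point. By (\ref{N}), the oscillating contribution of wave $j$ to $N$ is
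\be
\delta N_j=z_js\,\hat e_j+\tau_j\left(\tfrac12-\tfrac\vartheta6\right)\Pi_j+2\tau_j\left(\tfrac12+\tfrac\vartheta6\right)\ell_j\odot w_j+v_j\,\ell_j\otimes\ell_j .
\ee

At the cost of an error $O(\epsilon)$ we may replace $\tau_j$ by $M_j\hat s$. The sum of the first two terms is then nonnegative, because (\ref{pump}) gives $|z_j|\le M_j/3$. For the last two terms, note that
\[
\tfrac18\kappa_j\beta_{j'}\omega_j^2\,w_j\otimes w_j+2\varkappa M_j\hat s\;\ell_j\odot w_j+\tfrac18\kappa_j\beta_j\hat s^2\,\ell_j\otimes\ell_j\ \ge0\qquad\text{for }|\varkappa|\le\tfrac23 ,
\]
as the determinant of this $2\times2$ form vanishes at $|\varkappa|=\frac23$. Consequently
\be
\delta N_j\ge-\tfrac18\beta_{j'}\,\ell_{j'}\otimes\ell_{j'}-\tfrac14\beta_j\,\ell_j\otimes\ell_j-O(\epsilon).
\ee
No wave is the partner of more than five others, and $\frac58+\frac14<1$. Comparison with (\ref{budget}) gives, on $J_1\cup J_2$,
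\be
N(g_\lambda)\ge m\mathbf 1-O(\epsilon)-O(d)-O(\lambda).
\label{ends}
\ee

\subsection{Amplification in three steps}

It remains to find solutions of (\ref{pump}) for which $W_3,\dots,W_6$ become as large as we please. Let $K$ be large. Choose $\chi$ so that $\chi\ge K$ on an interval that fills a fraction $1/(2K^2)$ of the period. Choose a smooth periodic $\chi_2(x^1/d)\in[0,1]$, supported in that interval, with $\av{\chi_2}\ge1/(4K^2)$. Note that $D_1$ and $D_2$ do not act on $x^1$.

\begin{enumerate}
\item The concentrated stress drives a wave along the sheets:
\be
W_1=c\,m\,q_1\chi .
\ee
Since $\beta_2\ge m$ and $\beta_1\ge m\,q_1'^2\chi^2$, the inequality (\ref{pump}) holds for $j=1$.

\item Inside the sheets, this wave allows an oppositely directed one to grow exponentially:
\be
W_2=\sqrt m\,\sinh(kq_2)\,\chi_2,\qquad k=c^2m\,q_*K .
\ee
On the support of $W_2$ we have $c\sqrt{\beta_1}\ge cW_1\ge k$. Also $|D_2W_2|\le k\sqrt{m+W_2^2}$. So (\ref{pump}) holds for $j=2$.

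\item The other four waves are amplified each time they cross a sheet. Let $\Xi$ be a periodic primitive of $\chi_2/\av{\chi_2}-1$. For $j\ge3$ put
\be
W_j=P\left[q_3+\frac{d}{n_j^1}\,q_3'\,\Xi(x^1/d)\right],\qquad P=\tfrac12c\,m\sinh(kq_*)\av{\chi_2}.
\ee
Then $D_jW_j=\frac12c\sqrt m\,q_3'W_2+O(d)$. As $\beta_j\beta_2\ge m(m+W_2^2)$, the inequality (\ref{pump}) holds for small $d$.
\end{enumerate}

Between $J_1$ and $J_2$ all the $D_jW_j$, $\kappa_j$ and $q_1'$ vanish. The waves propagate freely there, and
\be
N(g_\lambda)\ge\bar N+P^2q_*^2\sum_{j=3}^6\ell_j\otimes\ell_j-O(\lambda).
\label{middle}
\ee
The sum is positive definite. Moreover
\be
P\ge\frac{c\,m}{8K^2}\,\sinh(c^2m\,q_*^2K)\longrightarrow\infty\qquad(K\to\infty).
\ee
The exponential growth outweighs the small volume of the sheets.

We now choose $K$ large, and then $\epsilon$, $d$ and $\lambda$ small, in this order. All the data have bounded derivatives, so the errors are uniform. Both (\ref{ends}) and (\ref{middle}) are then positive definite, and $g_\lambda-\bar g$ is as small as desired. This proves Proposition 1.

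\section{Perfect fluid description}

We now replace a subsolution by an exact solution. The method is the iteration of Nash and Kuiper \cite{Nash}, which was brought into fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DLS}. It serves only as a tool here, and we include the argument for completeness.

For a subsolution, $N$ and $g^{-1}$ can be diagonalized together:
\be
N=(f+\tr S)\,u\otimes u+S .
\ee
Here $u$ is unit timelike and future directed, and $S$ is positive definite on $u^\perp$. The eigenvalue belonging to $u$ is the only negative one. So $u$ and $S$ depend smoothly on $g$ and $N$, also at $S=0$.

\medskip
\noindent{\bf Proposition 2.} {\it Let $g$ be a subsolution on an open set $\Omega\subset\mathbb R^4$, and let $\varepsilon>0$ be continuous on $\Omega$. There is a $C^2$ solution $g'$ on $\Omega$, with continuous density and velocity, such that
\be
|g'-g|+|\partial(g'-g)|\le\varepsilon,\qquad|\partial^2(g'-g)|\le\Theta+\varepsilon .
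\label{P2}
\ee
Here $\Theta$ is a continuous function of $(g,\rho,u,S)$ that vanishes at $S=0$.}

\medskip
Applying $\sqrt S$ to a smooth orthonormal frame of $u^\perp$, we write $S=\sum_{i=1}^3b_i\otimes b_i$. Let $l_1,\dots,l_6$ be the null vectors $(|b_i|_g\,u\pm b_i)/\sqrt{2f}$. Then
\be
N=f\Big(u\otimes u+\sum_kl_k\otimes l_k\Big),
\ee
and the sum is positive definite.

A term $l\otimes l$, with $l$ null or zero, can be absorbed into an oscillation of the velocity. Put
\be
n=-g(u,l),\qquad\nu=\frac{2n\sqrt{2+4n^2}}{1+4n^2},\qquad y=\sqrt{1+\nu\cos\theta},\qquad z=-\frac{\nu\cos\theta}{2ny}.
\ee
These functions are smooth, also at $n=0$, and $1-\nu^2=(1+4n^2)^{-2}$. The vector $\tilde u=yu+zl$ is unit timelike and future directed, and it equals $u$ when $l=0$. Using $\av{y^{-2}}=(1-\nu^2)^{-1/2}$, we find $\av{y^2}=\av{z^2}=1$ and $\av{yz}=0$. Hence
\be
Z=\tilde u\otimes\tilde u-u\otimes u-l\otimes l
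\ee
has zero mean. It is annihilated by every covector that annihilates $u$ and $l$.

One stage of the iteration treats $l_1,\dots,l_6$ in turn. During the stage, $f$, the $l_k$ and all scalar products refer to the initial metric. Fix a small positive smooth function $\epsilon_0<1$.

To treat $l_k$, take a locally finite cover of $\Omega$ by small open sets, with no point in more than five of them. On the $i$th set, some constant covector $\zeta_i$ with $|\zeta_i|=1$ annihilates $l_k$ and the current $u$ as accurately as we wish. It is spacelike, with $\zeta_i^2$ bounded below in terms of $g$ and $u$. Take a subordinate partition $\sum_i\chi_i^2=1$ with compact supports.

For $i=1,2,\dots$ put $l=\sqrt{1-\epsilon_0}\,\chi_il_k$ and $\theta=\zeta_i\cdot x/\lambda_i$. Use (a) of Sec.~III\,A to change $G$ by $-fZ$, and replace $u$ by $\tilde u$. These replacements keep $u$ in the plane spanned by $l_k$ and the earlier $u$, with coefficients bounded independently of the cover. So $Z\cdot\zeta_i$ stays small. The errors, and the $C^1$ change of the metric, can thus be made smaller than any given positive continuous function, by taking the cover fine and each $\lambda_i$ small.

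At the end of the stage the new metric $g'$ has
\be
G(g')=p\,g^{-1}-f\Big(\tilde u\otimes\tilde u+\epsilon_0\sum_kl_k\otimes l_k\Big)+\text{error},
\ee
where $\tilde u$ is the final velocity. If the error is small compared with the $\epsilon_0$ term, $g'$ is again a subsolution.

At each point at most 30 replacements have been made. Each changes $u$ and $\partial^2g$ by at most a continuous function of the current data that vanishes at $l=0$, plus a small error. Taking $\epsilon_0$ small, we obtain for any given $\varepsilon$
\be
|g'-g|+|\partial(g'-g)|+|\rho'-\rho|+|S'|\le\varepsilon,\qquad|u'-u|+|\partial^2(g'-g)|\le\Theta+\varepsilon .
\ee

We repeat the stage with tolerances $\varepsilon_j\le2^{-j-2}\min(\varepsilon,\rho,1)$, for $j=0,1,\dots$. At each point the new data $(g',\rho',u')$ lie in a compact set known before $\varepsilon_j$ is chosen, while $|S'|\le\varepsilon_j$. So $\varepsilon_j$ can also be chosen to make the next $\Theta$ smaller than $2^{-j-2}\varepsilon$. The metrics then converge locally in $C^2$, the fields $\rho$ and $u$ converge locally uniformly, and $S\to0$. The limit has $N=f\,u\otimes u$, which proves Proposition 2.

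Suppose that $g$ is $C^2$ across the boundary of $\Omega$ and is a laminar solution outside $\Omega$, so that $S\to0$ at the boundary. Take $\varepsilon$ below the square of the distance to the boundary. By (\ref{P2}), $g'$ then joins $g$ as a $C^2$ solution. Applying this to a history with $F\ge f(E)$, and to $\Omega=\{F>f(E)\}$, gives the converse part of Theorem 1.

\section{A one-component dark fluid without a Rip}

We can now prove Theorem 2. The condition $R>3f(0)$ is a strict lower bound on $\dot H$, and the laminar value $\dot H=\frac12f(E)$ satisfies it. We may therefore move $\dot H$ to or above the laminar value on very short intervals, and compensate by small changes elsewhere. This gives a history that
\begin{itemize}
\item joins the laminar past smoothly at $t_*$;
\item has $F>f(E)$ on an interval $(t_*,t_1]$ and at a sequence of times $t_1<t_2<\dots\to t_e$;
\item still has $R>3f(0)$, and lies within $\varepsilon/3$ of $\bar g$.
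\end{itemize}
Apply Proposition 1 on each interval $[t_k,t_{k+1}]$, with accuracy $\varepsilon/3$. The pieces form a subsolution on $t_*<t<t_e$. Proposition 2 and the remark following it give the required solution.

Consider in particular a fluid with $f(0)=0$ and the one-component history of \cite{BMNO},
\be
H=\frac{H_*}{1+\frac32(1+w_{\rm turb})H_*(t-t_*)},\qquad t\ge t_* .
\ee
Theorem 2 realizes it for all $-1\le w_{\rm turb}<1/3$. The effective density is continuous at $t_*$, as was assumed in \cite{BMNO}, but no change of the EoS is needed. The two-component history of \cite{BMNO}, in which $H$ increases to a finite limit, has $R>0$ and is realized as well.

The curvature can also be kept bounded for all time. Suppose that $4\rho_*>3f(0)$, so that $H$ is allowed to decrease slowly near its initial value. Choose a history on a compact interval, with $R>3f(0)$, that begins and ends in smooth contact with the laminar solution at the same density $\rho_*$. Let it have $F>f(E)$ just inside both ends.

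Propositions 1 and 2 give a $C^2$ solution for this cycle. Since $\Theta$ is bounded, so are the first two derivatives of the metric. Copies of the cycle can be joined after a constant rescaling of ${\bf x}$. The result coincides with the Rip solution for $t\le t_*$ and exists for all later $t$. Its mean Hubble rate is positive and periodic. Its density, and the components of its Riemann tensor in the comoving frame, are bounded for $t\ge t_*$.

\section{Discussion}

We have examined the turbulent protection proposed in \cite{BMNO} without any assumption about the turbulent stresses. When the small-scale gravitational field carries no energy, a phantom fluid cannot escape the Rip, and for the standard equations of state the laminar evolution is the slowest one. When the fluid is allowed to drive gravitational waves, the Rip can be avoided in exact solutions with the same laminar past and the same EoS. For $f(0)=0$, any mean expansion with $w_{\rm eff}<1/3$ is then possible.

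Theorem 2 is a statement of existence. The fluid has $dp/d\rho\le-1$, so its initial value problem is ill posed, and the same past has continuations with and without a Rip. We have imposed no entropy condition, and we do not claim that the protected continuations are typical. Theorem 1 covers all solutions and is independent of any such selection rule.

The protected universes are close to the Friedmann metric, but their curvature on small scales is large. We have not shown that bound structures survive, or that all geodesics are complete. We also do not know whether the restriction $f(E)\le E/6$ can be removed from the sharp bound, or whether histories with $w_{\rm eff}>1/3$, such as the Zel'dovich case of the one-component model, can be reached with gravitational waves.

\end{document}
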